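# The dimensions of normal manifolds: a complete answer in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, without extra set-theoretic axioms, all possible values of the three classical dimensions of a normal manifold. For n ≥ 2, every triple n ≤ m ≤ k ≤ ∞ occurs as (ind, dim, Ind) of a separable smooth n-manifold. The construction resembles the mixed Prüfer–Moore surface of Baillif, Gabard and Gauld.

## 1. Introduction

Manifolds are Hausdorff but need not be metrisable. Every n-manifold has ind = n, and a metrisable one also has dim = Ind = n. Whether this identity persists for normal manifolds is the subject of Fedorchuk's survey [8]. The best previous results known to me are the following.

- Assuming the continuum hypothesis (CH), Fedorchuk and Filippov [10] constructed, for n ≥ 3, a normal countably compact n-manifold with dim = n and Ind = 2n−2.
- Assuming CH, Fedorchuk [7] constructed, for 4 ≤ n < m, a perfectly normal, hereditarily separable, differentiable n-manifold with m−1 ≤ dim ≤ m and m+n−3 ≤ Ind ≤ m+n−1. See [6] for earlier examples under ♦, and [9] for infinite-dimensional 4-manifolds under CH.

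To my knowledge, no example was known in ZFC, and no normal surface with non-coinciding dimensions was known under any hypothesis.

**Theorem (ZFC).** *Let n ≥ 2 be an integer and m, k ∈ ℕ ∪ {∞}. There is a normal n-manifold M with dim M = m and Ind M = k if and only if n ≤ m ≤ k. One can take M connected, smooth, separable, collectionwise normal and countably paracompact.*

The theorem removes the extra axioms, includes surfaces, and realises every admissible pair of values exactly. For example, there are normal surfaces with dim = ∞, and others with dim = 2 and Ind = ∞. Normality cannot be strengthened to hereditary or perfect normality in ZFC: it is consistent that all hereditarily normal manifolds of dimension greater than 1 are metrisable (Dow and Tall [3]).

**Method and credit.** Baillif, Gabard and Gauld [1, §4.2] attach Prüfer lines and Moore half-lines over interleaved dense subsets of the ideal boundary of a metrisable surface. A foliation must respect all but countably many of these attachments, so the topology of the ideal boundary obstructs its existence. We use similar attachments, and an analogous obstruction arises for partitions, with an ideal boundary of large dimension.

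To obtain the corresponding "all but countably many" principle, we attach the pieces recursively, as in Rudin–Zenor [13], using van Douwen's bookkeeping [2] in place of CH. That bookkeeping has been used in dimension theory before, for instance in [12]. High-dimensional remainders appear in Fedorchuk's examples. Our use of Ind₀ and of iterated fibres parallels work of Chatyrko and Krzempek on compact spaces; see [11]. The case n < m = k < ∞ uses a mixture of Prüfer lines and Moore half-lines.

## 2. Conventions and standard facts

Fix n ≥ 2. All manifolds constructed are smooth. Put I = [0,1], H = {x ∈ ℝⁿ : x₁ ≥ 0} and H⁻ = {x₁ ≤ 0}. A *marking* is a sequence (D_i) of disjoint subsets of int H whose union is closed and discrete in ℝⁿ. A σ-compact subset of a manifold has a second countable open neighbourhood, so the usual differential topology applies near it.

A *partition* in X between A and B is a set X₋ ∩ X₊, where X₋ and X₊ are closed, cover X, and satisfy X₋ ∩ B = X₊ ∩ A = ∅. We use the following facts about normal spaces. For the first three, see [5].

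- dim ≤ Ind, both are monotone on closed subspaces, and dim = 0 implies Ind = 0. On separable metrisable spaces they agree and are monotone on all subspaces.
- A normal space covered by countably many closed sets with dim ≤ r has dim ≤ r.
- If dim X < r, then any r pairs of disjoint closed sets admit partitions with empty intersection.
- The dimension Ind₀ is defined like Ind, but using only partitions that are G_δ sets, equivalently zero-sets. It is monotone on closed subspaces, and Ind ≤ Ind₀, with equality for metrisable spaces. A normal space covered by countably many zero-sets with Ind₀ ≤ r has Ind₀ ≤ r (Charalambous and Ivanov; see [11, Theorem 2.2]).

The necessity of n ≤ m ≤ k follows from the first fact, and ℝⁿ realises n = m = k.

Call a regular space *good* if it is normal, countably paracompact, and has no uncountable closed discrete subset. Good spaces are collectionwise normal, and their closed subspaces are good. By standard criteria [4, §§1.5, 5.2], normality together with countable paracompactness is equivalent to:

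**(N)** Whenever closed sets F_i (i ∈ ω) have empty intersection, there is a countable open cover each member of which has closure missing some F_i.

## 3. The base manifold

Fix q ∈ {1, 2, …, ∞}, and let C ⊂ I be the Cantor set. Put

K = I^q × I × I, Z = I^q × C × {0}.

Regard K as a compact convex subset of Hilbert space, with coordinates (f, c, t), where f = (f₁, f₂, …). We identify Z with I^q × C.

A *manifold over K* is an n-manifold N with a continuous map π: N → K. We also write f for f∘π, and put N(z,ε) = π⁻¹(B(z,ε)), where B(z,ε) is the open ball. Consider the condition

**(LC)** For all z ∈ Z and ε > 0, the set N(z,ε) is nonempty and lies in one component of N(z,2ε).

It holds for N if it holds for a dense open submanifold. As n ≥ 2, it survives the removal of a closed discrete set.

**Lemma 1.** *There is a connected second countable manifold U over K such that:*

*(a) U satisfies (LC), and π(U) is a countable union of line segments in {t > 0};*

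*(b) ℝⁿ is a dense open submanifold of U, the set H⁻ is closed in U, and π is constant on H⁻;*

*(c) for some marking (D_i), the closure of each π(D_i) contains Z.*

*Proof.* Let V be a countable dense subset of K ∩ {t > 0}. Join distinct v, w ∈ V by an edge if |v−w| < min(t(v), t(w)). Two vertices in a convex open subset of K are connected by edges inside that subset: subdivide the segment between them finely and approximate the division points.

Choose a walk v₀, v₁, … traversing every edge. It visits each vertex infinitely often. Define γ: ℝ → K to be v₀ on (−∞,1], v_j on [2j, 2j+1], and affine on the remaining intervals. Put π(x) = γ(x₁) on ℝⁿ, and call [2j, 2j+1] × ℝⁿ⁻¹ the j-th *slab*.

For distinct j, l with v_j = v_l, choose pairwise disjoint open intervals I_{jl} ⊂ (2j, 2j+1). Add to ℝⁿ the boundary components

I_{jl} × {∞} × ℝⁿ⁻² ⊂ ℝ × (−∞,∞] × ℝⁿ⁻²,

and glue component jl to component lj. This gives U. The map π extends over these *bridges*, and (b) holds.

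If a segment [v_j, v_{j+1}] meets B(z,ε), one endpoint has t < ε. The segment then has length less than ε and lies in B(z,2ε). So every point of U(z,ε) is joined within U(z,2ε) to a slab. Any two slabs in U(z,2ε) are joined there, by following edges and crossing bridges. This proves (a).

For (c), split ω into disjoint sets J_i with {v_j : j ∈ J_i} = V, and put D_i = {(2j+1, 0, …, 0) : j ∈ J_i}. ∎

**Lemma 2.** *Let N satisfy (LC), let z ∈ Z∖π(N), and let D ⊂ H be closed and discrete. Suppose x_a ∈ N (a ∈ D) are distinct and π(x_a) → z as |a| → ∞. Then there is a smooth embedding e: H → N with e(a) = x_a for a ∈ D, and πe(x) → z as |x| → ∞.*

*Proof.* Every compact subset of N misses some N(z,ε). In particular X = {x_a : a ∈ D} is closed and discrete.

By (LC) there is a path [0,∞) → N∖X along which π → z. Cover its successive unit segments by relatively compact open sets W_j ⊂ N∖X with π(W_j) → z. Put the path in general position, erase loops, round corners, and take a closed tubular neighbourhood of the resulting ray inside ⋃W_j. This gives a proper embedding e₀: H → N that misses X and satisfies πe₀(x) → z.

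Enumerate D as (a_j). By (LC) there are connected open sets O_j with π(O_j) → z, where O_j meets X ∪ e₀(D) exactly in e₀(a_j) and x_{a_j}. Choose a diffeomorphism h_j, compactly supported in O_j, taking the first point to the second.

Each support meets only finitely many others. We can therefore divide the indices into consecutive finite blocks so that supports from distinct non-adjacent blocks are disjoint. Compose the h_j within each block. The even blocks combine to a diffeomorphism h′, and the odd blocks to a diffeomorphism h″. Both preserve the property π → z of sequences. Take e = h″h′e₀. ∎

## 4. Grafting

Sections 4 and 5 use only that U is connected, second countable and satisfies Lemma 1(a).

Let N be a manifold over K and z ∈ Z∖π(N). A *graft at z* is a manifold N′ = N ∪ Φ_z over K, extending N, in which N is dense and open and Φ_z = π⁻¹(z). We call Φ_z a *fibre*. It comes with a specified nonempty closed subset Ψ_z, its *core*. We require:

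**(G)** Φ_z has a good neighbourhood P_z such that P_z∖N′(z,ε) is compact for every ε > 0.

This is automatic if Φ_z is σ-compact: take the union of a sequence of compact sets, the j-th lying in N′(z,1/j), whose interiors cover Φ_z. The graft *serves* sets A_i ⊂ N (i ∈ ω) if Ψ_z ⊂ cl A_i for every i.

All our grafts arise as follows. Let Φ be closed and nowhere dense in an n-manifold Y. Let κ: Y∖Φ → N be a smooth open embedding such that πκ extends continuously to Y with value z on Φ. Then N ∪_κ Y is a smooth manifold. It is Hausdorff because π separates points of Φ from points of N.

**The recursion.** We build an increasing chain of manifolds M_ξ (ξ < 𝔠), starting with U and taking unions at limit stages. Each contains U densely, so it satisfies (LC) and has cardinality 𝔠. Take the points of Φ_z from {z} × 𝔠. Thus π is defined in advance on Ω = U ⊔ (Z × 𝔠).

List all pairs (T, (A_i)), where T ⊂ Z is uncountable and compact, and the A_i ⊂ Ω are countable with T ⊂ cl π(A_i). Make the list of length 𝔠, with each pair occurring cofinally often.

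At stage ξ, do nothing unless all the listed A_i lie in M_ξ. If they do, choose z ∈ T∖π(M_ξ), which is possible since |T| = 𝔠, and make a graft at z serving the A_i. Sections 6 and 7 give rules that always supply such a graft.

Let M be the union of the chain. It is a connected separable manifold, and each P_z is closed in M by (G). Put

R = M∖U = π⁻¹(Z), tr F = Z ∩ cl π(F) for F ⊂ M.

**Lemma 3.** *Let (F_i) be a countable family of closed subsets of M.*

*(a) If T ⊂ ⋂ tr F_i is uncountable and compact, then ⋂F_i contains a core Ψ_z with z ∈ T.*

*(b) The set (⋂ tr F_i)∖tr(⋂F_i) is countable.*

*(c) Each P_z, and each compact subset of M, meets only countably many fibres.*

*(d) M is good.*

*Proof.* (a) Choose countable A_i ⊂ F_i with π(A_i) dense in π(F_i). Since cf 𝔠 > ω, they all lie in some M_ξ. The pair (T, (A_i)) is treated at a later stage.

(b) The set is σ-compact. If it were uncountable, it would contain an uncountable compact set, contradicting (a).

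(c) The σ-compact set P_z∖Φ_z is covered by U and the interiors of countably many earlier P_y. Induction gives the first assertion, and the second follows.

(d) Suppose ⋂F_i = ∅. By (b), E = ⋂ tr F_i is countable. We find a cover as in (N). Cover π⁻¹(Z∖E) by preimages of suitable members of a countable base of K. Cover U using regularity and second countability. For each of the countably many fibres over E, apply (N) in the closed set P_z and intersect the resulting sets with int P_z. This proves (N).

Suppose F is uncountable, closed and discrete. It meets U and each fibre in a countable set, so it meets uncountably many fibres. Choose a countable A ⊂ F with π(A) dense in π(F). Then A and F∖A are disjoint closed sets, and tr(F∖A) is an uncountable subset of tr A. This contradicts (b). ∎

## 5. Dimension estimates

**Lemma 4.** *Let F ⊂ M be closed, and let C′ ⊂ C be nonempty and clopen with I^q × C′ ⊂ tr F. Let r ≤ q be a positive integer. Then dim F ≥ r. If all cores over I^q × C′ have Ind ≥ d, then Ind F ≥ r+d.*

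*Proof.* Consider any chain F = L₀ ⊃ L₁ ⊃ … ⊃ L_r in which L_i = L_i⁻ ∩ L_i⁺ is a partition in L_{i−1} between {f_i ≤ 1/3} and {f_i ≥ 2/3}. We claim that L_r contains a core over I^q × C′.

Regard I^r as a face of I^q. By Lemma 3(b), for all but countably many c ∈ C′, the cube I_c = I^r × {c} satisfies

I_c ∩ tr L_i⁻ ∩ tr L_i⁺ = I_c ∩ tr L_i (1 ≤ i ≤ r).

Fix such a c, and put

X_i⁻ = I_c ∩ (tr L_i⁻ ∪ {f_i = 0}), X_i⁺ = I_c ∩ (tr L_i⁺ ∪ {f_i = 1}).

Since f_i ≤ 2/3 on tr L_i⁻ and f_i ≥ 1/3 on tr L_i⁺, we have X_i⁻ ∩ X_i⁺ = I_c ∩ tr L_i.

The function dist(·, X_i⁻) − dist(·, X_i⁺) is nonpositive on the face f_i = 0 and nonnegative on the face f_i = 1. By the Poincaré–Miranda theorem, these r functions have a common zero x ∈ I_c ⊂ tr L₀. If x ∈ tr L_{i−1}, then one of the two distances vanishes, so both do, and x ∈ tr L_i. Hence tr L_r meets I_c. This holds for uncountably many c, so Lemma 3(a) proves the claim.

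If dim F < r, there is such a chain with L_r empty. If Ind F < r+d, there is one with Ind L_r < d. Both contradict the claim. ∎

By Lemma 3(c) and Urysohn's lemma we have the following splitting.

**(S)** If F ⊂ R is closed and E ⊂ Z is countable and compact, then F = F′ ∪ F″, where F′ and F″ are zero-sets of F, the set F′ misses π⁻¹(E), and F″ meets only countably many fibres.

**Lemma 5.** *Let F ⊂ R be closed and r ≥ 0. If dim tr F ≤ r and dim(F ∩ Φ_z) ≤ r for every fibre, then dim F ≤ r.*

*Proof.* Let (O_i) be a finite open cover of F. The compact set E = ⋂ tr(F∖O_i) is countable. Split F by (S). The sum theorem gives dim F″ ≤ r.

The sets tr F∖tr(F∖O_i) cover tr F∖E. Choose an open shrinking (V_i) of this cover with multiplicity at most r+1. Then the sets

O_i′ = (F ∩ π⁻¹V_i) ∪ (O_i∖F′)

form an open shrinking of (O_i) with multiplicity at most r+1 on F′. Choose a relatively open shrinking (W_i) of the cover (O_i′ ∩ F″) of F″ with multiplicity at most r+1. The sets W_i ∪ (O_i′∖F″) form an open shrinking of (O_i) with multiplicity at most r+1 everywhere. ∎

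**Lemma 6 (patching).** *Let F = F′ ∪ F″ be a union of closed sets, and let A, B be disjoint closed subsets of F. Let L₀ be a partition in F′ between A ∩ F′ and B ∩ F′. Then W = F″∖L₀ has two disjoint relatively closed subsets such that, for every partition L₁ between them in W, the set L₀ ∪ L₁ is a partition in F between A and B.*

*Proof.* Write L₀ = F′₋ ∩ F′₊, and take the subsets (A ∪ F′₋) ∩ W and (B ∪ F′₊) ∩ W. Write L₁ = W₋ ∩ W₊. The sets F′_± ∪ W_± are closed, since cl W_± ⊂ W_± ∪ L₀. They cover F and meet in L₀ ∪ L₁. The minus set misses B and the plus set misses A. ∎

**Lemma 7.** *If q, d < ∞ and every fibre has Ind₀ ≤ d, then Ind₀ M ≤ max(n, q+d).*

*Proof.* The set R is a zero-set, and U is a countable union of compact zero-sets with Ind₀ ≤ n. So it suffices to prove the following by induction on j ≥ 0: if T ⊂ Z is compact and dim T ≤ j, then F = π⁻¹(T) has Ind₀ F ≤ j+d.

Let A, B ⊂ F be disjoint and closed. The compact set E = tr A ∩ tr B is countable. Split F by (S). In T∖E choose a partition S between tr A∖E and tr B∖E with dim S ≤ j−1. Then

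L₀ = F′ ∩ π⁻¹(S) = F′ ∩ π⁻¹(S ∪ E)

is a zero-set of F and a partition in F′ between A ∩ F′ and B ∩ F′. If j = 0, it is empty. Otherwise S ∪ E is compact of dimension at most j−1, so Ind₀ L₀ ≤ j−1+d by induction.

The set W = F″∖L₀ is both F_σ and G_δ in F, and in particular it is normal. It is a union of countably many zero-sets W_l of F, each contained in a fibre. Thus Ind₀ W ≤ d.

Apply Lemma 6 with a G_δ partition L₁ satisfying Ind₀ L₁ ≤ d−1. The resulting partition L = L₀ ∪ L₁ is G_δ in F. It is covered by its zero-sets L₀ and L ∩ W_l = L₁ ∩ W_l. Hence Ind₀ L ≤ j+d−1. ∎

## 6. The cases m < k and m = ∞

A *spike of rank d* (d ≥ 1) is a good n-manifold P, together with a marking (D_i), such that:

- ℝⁿ is a dense open submanifold of P, and H⁻ is closed in P;
- the sets Φ = P∖ℝⁿ and Ψ = ⋂ cl D_i ⊂ Φ satisfy dim Φ ≤ n and Ind₀ Φ ≤ d ≤ Ind Ψ.

Any spike can be used at any step of the recursion. Indeed, suppose z ∉ π(N) lies in every cl π(A_i). Choose distinct points x_a, with x_a ∈ A_i for a ∈ D_i, such that π(x_a) → z. Take e from Lemma 2 and glue P∖H⁻ to N along e restricted to int H.

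The map πe extends continuously by z on Φ, because compact subsets of H are closed in P. The neighbourhood e(H) ∪ Φ is homeomorphic to the closed subspace H ∪ Φ of P, so (G) holds. The graft has fibre Φ and core Ψ. It serves the A_i, since e(D_i) ⊂ A_i.

**Lemma 8.** *There are spikes of every rank d ≥ 1.*

*Proof.* For d < n, let P be Euclidean n-space with coordinates y, and put

Φ = {y₁ ≥ 1, y_{d+1} = … = y_n = 0}.

The complement of Φ is dense, open and star-shaped about 0. A radial diffeomorphism identifies it with ℝⁿ, and identifies {y₁ ≤ 0} with H⁻. Choose disjoint sets D_i ⊂ {y₁ > 0}∖Φ, each accumulating at all points of Φ, whose union accumulates nowhere else. Then Ψ = Φ, and we have a spike of rank d. For n = 2 and d = 1, this is Moore's folded line.

For d ≥ n, use induction. Run the recursion with q = 1, always grafting a spike of rank d−1. We claim that the resulting M, with the marking of Lemma 1(c), is a spike of rank d.

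It is good by Lemma 3. The set H⁻ is closed in M, since it is closed in U and π maps it to a single point outside Z. Lemma 5 and the sum theorem give dim M ≤ n, and Lemma 7 gives Ind₀ M ≤ d.

By Lemma 3(b), the closed set tr(⋂ cl D_i) has countable complement in Z. Every nonempty open subset of Z is uncountable, so this trace equals Z. Lemma 4 now gives Ind(⋂ cl D_i) ≥ 1+(d−1) = d. ∎

We can now prove the theorem in three cases.

**If n ≤ m < k < ∞,** take q = m and always graft a spike of rank k−m. Lemma 4, with F = M, gives dim M ≥ m and Ind M ≥ k. Lemma 5 and the sum theorem give dim M ≤ m. Lemma 7 gives Ind M ≤ k.

**If n ≤ m < k = ∞,** take q = m and disjoint nonempty clopen sets C_d ⊂ C for d ≥ 1. Use spikes of rank d over I^m × C_d, and of rank 1 elsewhere. As before, dim M = m. Lemma 4 gives Ind M ≥ m+d for every d.

**If m = k = ∞,** take q = ∞, use spikes of rank 1, and apply Lemma 4.

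## 7. The case n < m = k < ∞

Take q = m, so that m ≥ 3. Using only spikes of rank 1 would give Ind M = m+1. We therefore use lines over a dense set of special positions, arranged so that the last of m successive partitions can cut each line in a single point.

### 7.1. Set-up

Write U₀ for the manifold of Lemma 1. Call the points a_j = (2j+1/3, 0, …, 0) and b_j = (2j+2/3, 0, …, 0) *feet*. They form a closed discrete set. Replace each foot by a boundary sphere, using polar coordinates, and glue the spheres at a_j and b_j to form a *handle*. From now on U denotes the resulting manifold. The map π extends to it, and Lemma 1(a) still holds.

Choose disjoint countable dense sets Q₁, …, Q_m ⊂ (0,1). An *s-flat* is a subset of I^m obtained by prescribing s distinct coordinates, with one value from each of Q₁, …, Q_s. We arrange that

(1) f(U) misses every s-flat with s ≥ 2.

To do so, let Q₁ avoid the coordinates of the endpoints of the segments forming π(U). Then only countably many points of f(U) have a coordinate in Q₁. Let Q₂ avoid all their coordinates.

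The m-flats are points, which we call *special*. A special point p has exactly one coordinate p_i in Q_m, and it lies on exactly one (m−1)-flat J_p. Put

J_p^± = {x ∈ J_p : ±(x_i − p_i) > 0}.

If f(z) is not special, the graft at z will be the rank 1 spike of Lemma 8, whose fibre is a half-line. If f(z) is special, the fibre will be a line (−1,1), with halves Φ_z⁻ = (−1,0] and Φ_z⁺ = [0,1). Its core will be its *midpoint* 0. At each stage put

G_p^± = π⁻¹(J_p^± × C) ∪ ⋃_{f(z)=p} Φ_z^±.

Thus τ_p = G_p⁺ ∩ G_p⁻ is the set of midpoints over p.

Call a co-oriented smooth hypersurface *p-adapted* if, near each of its points, G_p⁺ lies on its closed positive side and G_p⁻ on its closed negative side. This is automatic at points of U. We maintain two conditions for every special p.

**(i)** The sets G_p^± are closed.

**(ii)** Each point of τ_p lies on p-adapted embedded copies of Sⁿ⁻¹ that meet U and whose π-images have arbitrarily small diameter.

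Earlier stages are open in later ones, so these conditions pass to limit stages. By continuity of π, they also survive any graft with f(z) ≠ p.

### 7.2. Grafting a line

**Lemma 9.** *Let N be a stage satisfying (i) and (ii). Suppose z ∈ Z∖π(N), the point p = f(z) is special, and A_i ⊂ N satisfy z ∈ cl π(A_i) for all i. Then a line can be grafted at z so as to serve the A_i and preserve (i) and (ii).*

*Proof.* Write G^± = G_p^±.

*Step 1: a hypersurface accessible from both sides.* Choose distinct indices j(l), for l ∈ ℤ, with v_{j(l)} → z. Apply Lemma 2 to U₀ with all feet of other indices removed. We obtain e: H → U₀ with πe → z at infinity and

e(1/2, l, 0, …, 0) = a_{j(l)}, e(3/2, l, 0, …, 0) = b_{j(l)}.

The hypersurface Σ₀ = e({x₁ = 1}) lies in U and is closed in N. Co-orient it by x₁. We claim:

(2) For each ε > 0 there is δ ∈ (0,ε) such that every u ∈ U(z,δ)∖Σ₀ can be joined to either prescribed side of Σ₀ by a path in U(z,ε) that meets Σ₀ only at its endpoint.

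Choose ρ > 2 with πe(x) ∈ B(z,ε) for |x| > ρ. Choose δ < ε/2 with πe(x) ∉ B(z,2δ) for |x| ≤ ρ. By (LC), join u to Σ₀ within U(z,2δ). The first hit is a point e(x) with |x| > ρ. If the path arrives on the wrong side, stop just before the hit. Travel within e({|x| > ρ, x₁ ≠ 1}) to a distant foot, cross the handle, and approach Σ₀ from the other side. This proves (2).

*Step 2: reaching the sets A_i.* We recursively choose points x_j, relatively compact open sets O_j ∋ x_j with π(O_j) → z, and radii r_j → ∞. Each A_i is to contain x_j for infinitely many j. The caps

Δ_j = e({x₁ ≥ 1, |x − (1,0,…,0)| = r_j})

are to contain no feet, and all the sets cl O_j and Δ_j are to be pairwise disjoint.

Every compact set misses some N(z,ε). So it suffices to carry out the following construction for x_j inside a prescribed N(z,ε), and then to take for O_j a small neighbourhood of the compact set used. Take δ from (2), and take x_j ∈ N(z,δ) in the required A_i.

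Suppose first that x_j ∈ τ_p, and put w = π(x_j). As w ∉ cl π(Σ₀), there is η > 0 with N(w,2η) ⊂ N(z,δ)∖Σ₀. Choose u ∈ U(w,η), and paths α₊, α₋ from u to the two sides of Σ₀ as in (2). Their π-images are compact and miss w. So (ii) gives an adapted sphere S ⊂ N(w,η) through x_j that meets U and misses both paths.

By (LC), join u to S within U(w,2η), stopping at the first hit. Suppose this path arrives on side σ ∈ {+,−}. Combining it with α_σ gives an arc in U from the σ-side of S to the σ-side of Σ₀, otherwise missing both. Form the connected sum of Σ₀ and S along a thin tube in U around this arc. The co-orientations agree. The result is adapted and contains x_j, because the surgery takes place in U.

Suppose next that x_j ∉ τ_p. Choose a sign σ_j with x_j ∉ G^{−σ_j}. If x_j ∈ Σ₀, do nothing. Otherwise move from x_j a short distance into the dense set U, avoiding the closed set G^{−σ_j} ∪ Σ₀, and continue by (2). This gives a path β_j from x_j to the σ_j-side of Σ₀. It misses G^{−σ_j} and meets Σ₀ only at its endpoint.

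After all the connected sums, we have a closed adapted hypersurface Σ ≅ ℝⁿ⁻¹ along which π → z at infinity. It is parametrised by y ↦ e(1,y), except on disjoint discs that are mapped into the sets O_j.

*Step 3: thickening.* Choose a bicollar κ: [−1,1] × ℝⁿ⁻¹ → N of Σ, with coordinates (s,y), so thin that

(3) πκ(s,y) → z uniformly as |y| → ∞, and κ⁻¹(G^±) ⊂ {±s ≥ 0}.

We may also assume that each β_j meets the closed set κ({σ_j s ≤ 0}) only at its endpoint. Then there is a diffeomorphism, compactly supported in

O_j ∖ (G^{−σ_j} ∪ κ({σ_j s ≤ 0})),

that moves a point of β_j ∩ κ({0 < σ_j s < 1}) to x_j. Compose κ with all these diffeomorphisms, whose supports are disjoint and locally finite. This preserves Σ and (3).

Now x_j = κ(s_j, y_j) for every j, with |s_j| < 1 and |y_j| → ∞. Restrict κ to (−1,1) × ℝⁿ⁻¹. By a reparametrisation preserving y and the sign of s, we may assume that s_j → 0. For this, identify (−1,1) with ℝ and divide s by a sufficiently large positive smooth function of y.

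*Step 4: gluing.* Write Sⁿ⁻¹ = ℝⁿ⁻¹ ∪ {∞}, and glue (−1,1) × Sⁿ⁻¹ to N along κ. The new fibre is (−1,1) × {∞}. The points x_j converge to its midpoint, so the graft serves the A_i. Condition (i) follows from (3).

For (ii), take the union of Δ_j with the disc {0} × ({|y| ≥ r_j} ∪ {∞}), and round the corner inside U. This is a sphere through the new midpoint. The co-orientation extends over Δ_j, with positive side towards increasing radius. The sphere is adapted by (3) and because Δ_j ⊂ U. Its π-image tends to z as j → ∞. ∎

Run the recursion with these grafts. The resulting manifold M is good, and dim M ≥ m by Lemma 4. Each τ_p is closed, lies over {p} × C, and meets each fibre at most once. So Lemma 5 gives

(4) dim τ_p ≤ 0.

It remains to prove that Ind M ≤ m.

### 7.3. The upper bound

For 0 ≤ s ≤ m−1, say that a closed set F ⊂ M has *type s* if:

- every compact subset of F has dimension at most m−s;
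- there is a closed σ-compact set Λ ⊂ F such that each point of F∖Λ has a neighbourhood in F which f maps into a finite union of s-flats.

The manifold M has type 0, so the next lemma suffices.

**Lemma 10.** *If F has type s, then Ind F ≤ m−s.*

*Proof.* We use downward induction on s. Let A, B ⊂ F be disjoint and closed, and put X = cl π(A) ∩ cl π(B). By Lemma 3(b), X ∩ Z is countable.

Cover cl π(A)∖X by the interiors, relative to K = I^{m+2}, of a family of closed boxes that miss cl π(B) and are locally finite in K∖X. Choose them so that each face not contained in ∂K is of one of two kinds:

- it lies in a hyperplane f_i = r with r ∈ Q_{s+1};
- it lies in a hyperplane c = r or t = r that misses Z.

Let T₋ be the union of the boxes, and put T₊ = (K∖X)∖int T₋. Let X′ be the union of the faces of the second kind.

The closed set π⁻¹(X ∪ X′) lies in the union of U and countably many fibres, so it is σ-compact. By normality we can write F = F′ ∪ F″, with both sets closed, where F″ is σ-compact and F′ misses Λ ∪ π⁻¹(X ∪ X′). Then F″ is separable metrisable, of dimension at most m−s.

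Put F′_± = F′ ∩ π⁻¹(T_±). The set L₀ = F′₋ ∩ F′₊ is a partition in F′ between A ∩ F′ and B ∩ F′. Since the Q_j are disjoint, f maps L₀ locally into finite unions of (s+1)-flats.

*Case s = m−1.* By (1), F′ ⊂ R. Let x ∈ L₀. Then p = f(x) is special, and near x we have F′ ⊂ G_p⁺ ∪ G_p⁻, because J_p is the only (m−1)-flat through p.

Let p_i be the coordinate of p in Q_m. Every box face through π(x) that is not contained in ∂K lies in the hyperplane f_i = p_i. Hence there is a sign θ(x) such that, near π(x),

T_± = {±θ(x)(f_i − p_i) ≥ 0}.

Both f and θ are locally constant on L₀. Define smaller sets

Y_± = (F′_±∖L₀) ∪ {x ∈ L₀ : x ∈ G_{f(x)}^{±θ(x)}}.

Near a point x ∈ L₀, the set Y_± agrees with F′ ∩ G_{f(x)}^{±θ(x)}. Off L₀ it agrees with F′_±. So Y₋ and Y₊ are closed and cover F′. Their intersection L₀′ is a partition in F′ between A ∩ F′ and B ∩ F′, and it lies in the countable union ⋃_p τ_p.

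Lemma 6 extends L₀′ to a partition L = L₀′ ∪ L₁ in F between A and B, where L₁ is closed in F″∖L₀′ and dim L₁ ≤ 0. The set L₁ is σ-compact. By (4) and the sum theorem, dim L ≤ 0. Thus Ind L ≤ 0, and Ind F ≤ 1.

*Case s ≤ m−2.* Lemma 6 gives a partition L = L₀ ∪ L₁ in F between A and B, with L₁ ⊂ F″ σ-compact and dim L₁ ≤ m−s−1.

By Lemma 3(c), a compact subset of L₀ is a countable union of compact subsets of fibres and of U. Those in fibres have dimension at most 1 ≤ m−s−1. By (1), those in U occur only when s = 0, and they have dimension at most n ≤ m−1. So every compact subset of L has dimension at most m−s−1.

Thus L has type s+1, with exceptional set L ∩ F″. By induction Ind L ≤ m−s−1, as required. ∎

We conclude that m ≤ dim M ≤ Ind M ≤ m. Together with Section 6, this proves the theorem. ∎
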